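# Ultrafilter Determinacy does not imply the Ultrapower Axiom

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldberg proved that the Ultrapower Axiom (UA) implies Ultrafilter Determinacy, the linearity of the Lipschitz order on countably complete ultrafilters. He asked whether the converse holds. We show that it does not, relative to a $(\kappa+2)$-strong cardinal $\kappa$. In our model the Lipschitz reductions are even given by countably complete filters. A counterexample of this stronger kind requires a $\mu$-measurable cardinal.

## 1. Introduction

A *measure* is a countably complete ultrafilter. For a measure $W$ on an ordinal, write $j_W:V\to M_W$ for its ultrapower embedding and $a_W=[\mathrm{id}]_W$. Given measures $U,W$ on $\delta$, consider sets $Z\in M_W$ such that
$$X\in U\iff j_W(X)\cap a_W\in Z\qquad\text{for all }X\subseteq\delta. \tag{1}$$
Define:

- $U<_L W$ (the *Lipschitz order*) if such a $Z$ exists;
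- $U<_f W$ if $Z$ can be taken to be a countably complete proper filter on $a_W$ in $M_W$;
- $U<_k W$ (the *Ketonen order*) if $Z$ can be taken to be a measure on $a_W$ in $M_W$.

Thus ${<_k}\subseteq{<_f}\subseteq{<_L}$. By Łoś's theorem, $U<_LW$ says that $U=g^{-1}[W]$ for a map $g$ such that "$\beta\in g(X)$" depends only on $X\cap\beta$. The order $<_f$ is the restriction to measures of Goldberg's Ketonen order on filters [5].

UA says that any two ultrapowers of $V$ by measures have a common internal ultrapower, with commuting embeddings. *Ultrafilter Determinacy* (UD) says that any two distinct measures on the same ordinal are $<_L$-comparable.

**Previous results.** Goldberg [3, 4] proved that UA is equivalent to the linearity of $<_k$, and hence that UA implies UD. The main open question of [3] is whether UD implies UA, that is, whether UA is a determinacy principle for long games. Kaplan [9] showed that $<_k$ and $<_L$ can differ. Fernandes and Duzi [1] showed that $<_L$ is wellfounded. Goldberg [6] derived UA below $\Theta$ from $\mathrm{AD}^+$. Under $\mathrm{AD}^++V=L(P(\mathbb R))$, Woodin and Goldberg–Sargsyan [7] proved UA in HOD and its relativizations. These results leave the question open.

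**New results.** We answer it negatively.

**Theorem 1.** *If ZFC is consistent with a $(\kappa+2)$-strong cardinal $\kappa$, then ZFC + UD + ¬UA is consistent. In fact, it is consistent that UA fails and $<_f$ linearly orders the measures on every ordinal.*

So Goldberg's equivalence becomes false if the ultrafilters witnessing the Ketonen order are replaced by countably complete filters.

The second assertion needs a hypothesis of roughly this size. Recall that $\kappa$ is *$\mu$-measurable* if it is the critical point of some $j:V\to M$ whose derived normal measure belongs to $M$.

**Theorem 2.** *If there is no $\mu$-measurable cardinal, then the linearity of $<_f$ implies UA.*

A variant of the construction gives the following. The terms are defined in Section 9.

**Theorem 3.** *Relative to the hypothesis of Theorem 1, UA is consistent with an irreducible measure that is not isomorphic to any Dodd sound measure.*

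**The idea.** We start with an extender $E$ that is not equivalent to an ultrafilter, and two normal measures $\mu_0\lhd\mu_1$ on a cardinal $\lambda$ of its ultrapower. We force so that lifting $\mu_n$ requires a club in $\lambda$ passing certain generic tests. We add exactly one such club, and it codes all the generators of $E$.

Each composition $j_{\mu_n}\circ j_E$ then lifts to the ultrapower by a measure $U_n$. A comparison of $U_0$ and $U_1$ would need a second club, which does not exist. The comparison survives as a commuting diagram of maps on forcing conditions, and this is enough to define filters.

Nonstationary-support fusion as a means of controlling lifts comes from Friedman and Magidor [2]. It was applied to UA by Ben-Neria and Kaplan; see [10]. Section 5 adapts the classical argument that kills a branch of a generic tree at a limit level.

## 2. The ground model

An embedding $j:M\to N$ is an *ultrapower embedding* if for some fixed $a\in N$, every element of $N$ has the form $j(f)(a)$.

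**Proposition 4.** *Under the hypothesis of Theorem 1, there is a model $V$ of ZFC with a cardinal $\kappa$ and a set $\mathcal E$ of extenders with critical points at most $\kappa$, satisfying the following.*

**(K1)** *If $F\in\mathcal E$ has critical point $\alpha$ and $\nu_F=(\alpha^{++})^{M_F}$, then every element of $M_F$ is $j_F(f)(\alpha,e)$ for some $e<\nu_F$ and some $f$ with domain $\alpha\times\alpha$.*

**(K2)** *The members of $\mathcal E$ with critical point $\alpha$ are wellordered, in order type $o(\alpha)$. The first two, when they exist, are normal measures. If $F$ has critical point $\alpha$, the members of $j_F(\mathcal E)$ with critical point at most $\alpha$ are the predecessors of $F$ and the members of $\mathcal E$ with critical point below $\alpha$.*

**(K3)** *There is a last extender $E$ on $\kappa$. The embedding $j_E$ is not an ultrapower embedding, $\nu=\nu_E$ has cofinality $\kappa^+$, and $\nu_F<\nu$ for every predecessor $F$ of $E$.*

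**(K4)** *Let $D$ be a measure in a set-generic extension with no new $\omega$-sequences of ordinals. Then $j_D\restriction V$ is a finite linear iteration by extenders from the images of $\mathcal E$, with strictly increasing critical points.*

*Proof.* We may assume that $0^{\P}$, the sharp for a strong cardinal, does not exist. Otherwise, pass to a transitive model of the hypothesis of least height.

We use the following standard facts about the core model $K$, with Mitchell–Steel indexing [8, 12]. It satisfies GCH and $V=K$, is locally definable, and is unchanged by set forcing. Its extender sequence satisfies coherence and the initial segment condition. Finally, if $j:V\to M$ and $M^\omega\subseteq M$, then $j\restriction K$ is the main branch embedding of a normal iteration tree on $K$ [11].

Call a total extender on the sequence *high* if its index exceeds the double successor of its critical point.

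*Suppose first that $K$ has no high extenders.* Let $\mathcal E$ consist of its total extenders. No $M_F$ has a high extender either, so coherence gives the description of $j_F(\mathcal E)$ in (K2). If $F$ had a generator $\ge\nu_F$, the initial segment condition would make $F\restriction\nu_F$ a high extender of $M_F$. This gives (K1). If $F$ has finitely many predecessors, its derived normal measure has the same number, by elementarity of the factor map. So $F$ is that measure.

The trees in [11] are then linear. To see this, suppose the main branch applies $F$, with critical point $\alpha$, to $M_\xi$, but $F$ is not the extender $E_\xi$ chosen from $M_\xi$. In $\mathrm{Ult}(M_\xi,F)$, the index of $E_\xi$ is a cardinal strictly between $\alpha^+$ and the index of $F$. The latter is at most $\alpha^{+++}$, by the argument for (K1). Thus $E_\xi$ is a total extender on $\alpha$ and $F$ is high in $M_{\xi+1}$, a contradiction. By normality the critical points increase.

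In the situation of (K4), $j_D(K)$ is closed under $\omega$-sequences. If the iteration were infinite, its first $\omega$ critical points $\langle\alpha_n\rangle$ would form an element of $M_\omega$. Then $\alpha_n\in\operatorname{ran}j_{n\omega}$ for some $n$, which is impossible. This gives (K4).

*Now return to our hypothesis.* An embedding witnessing $(\kappa+2)$-strength leaves $K$ unchanged below $\kappa^{++}$, by local definability. By the linearity just proved, $K$ must therefore have a high extender. Rename as $\kappa$ the least critical point of a high extender $E^*$.

The generators of $E^*$ are cofinal in $\kappa^{++}$. Choose a limit of generators $\nu<\kappa^{++}$ of cofinality $\kappa^+$. By the initial segment condition, the trivial completion $E$ of $E^*\restriction\nu$ is on the sequence. The other alternative in that condition would make $E$ high in an ultrapower by a total extender on $\kappa$, contrary to the minimality of $\kappa$.

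Take the ultrapower by the next total extender on $\kappa$ after $E$, and cut it at its first inaccessible above $\kappa$. The resulting model satisfies $V=K$, has no high extenders, and has $E$ as its last total extender. So (K1), (K2) and (K4) hold. Also $\nu=\nu_E$, the generators of $E$ are cofinal in $\nu$, and every predecessor of $E$ has index below $\nu$. This gives (K3). ∎

Work in this $V$. The model $M_E$ is closed under $\kappa$-sequences. This follows from (K1), since any $\kappa$-sequence in $\nu$ is bounded and $H(\kappa^+)\subseteq M_E$.

## 3. The forcing

Let $S=\{\alpha:o(\alpha)\ge2\}$. Call an inaccessible $\alpha\le\kappa$ *ordinary* if it is a limit point of $S$, and *special* if it belongs to $S$ but is not a limit point. Let $B$ be the set of remaining inaccessibles below $\kappa$.

By (K2), $\kappa$ is ordinary, and each special $\alpha$ has $o(\alpha)=2$. The critical point of $F\in\mathcal E$ is ordinary in $M_F$ if it is ordinary in $V$, and belongs to $j_F(B)$ otherwise.

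We fix the following notation.

- $h(\xi)=\min(S\setminus(\xi+1))$ for $\xi<\kappa$. This cardinal is special.
- $\lambda=j_E(h)(\kappa)$, and $\mu_0\lhd\mu_1$ are the two measures on $\lambda$ in $j_E(\mathcal E)$.
- $\Pi$ is the set of regressive functions on the special cardinals. For $z\in\Pi$, put $\zeta_z=j_E(z)(\lambda)$.
- $\Gamma$ is the set of limits of inaccessibles below $\kappa$ that have cofinality $\omega$.
- $X\subseteq\kappa$ is *thin* if $X\cap\eta$ is nonstationary in every inaccessible $\eta\le\kappa$.

These notions always refer to $V$ or to its elementary images.

**Lemma 5.**

(a) *The ordinals $\zeta_z$ are cofinal in $\lambda$.*

(b) *Every $t\in(\kappa,\lambda)$ belongs to $j_E(X)$ for some thin $X$.*

(c) *Every thin set of inaccessibles carries an injective regressive function.*

*Proof.* Write $t=j_E(f)(\kappa,e)$. For ordinary $\alpha<\kappa$, let $X_\alpha=\{f(\alpha,i):i<\alpha^{++}\}\cap(\alpha,h(\alpha))$. Each $X_\alpha$ is bounded in $h(\alpha)$, and $\bigcup_\alpha X_\alpha$ is thin. This gives (a) and (b).

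For (c), construct a function $f_\delta$ for $X\cap\delta$ by induction on $\delta$. Successor steps use Gödel pairing. If $X$ is unbounded in a limit $\delta$, then $\delta$ is singular or inaccessible, so some club in $\delta$ containing $0$ misses $X$. If $\beta\in X$ lies between consecutive points $a<b$ of that club, put $f_\delta(\beta)=\langle a,f_b(\beta)\rangle$. ∎

### Conditions

We add sets $A_\gamma\subseteq P(\gamma)$ for $\gamma\in\Gamma$, and clubs $C_\beta\subseteq\beta$ for $\beta\in B$. A *partial thread* is a closed set $c$ of ordinals, empty or with a maximum, that contains no ground-model inaccessible and satisfies
$$c\cap\gamma\in A_\gamma\quad\text{for every limit point }\gamma\in\Gamma\text{ of }c.$$

Define $P_\xi$ for $\xi\le\kappa$ by recursion. A condition is a function $p$ with thin domain contained in $\xi\cap(\Gamma\cup B)$. For each $\zeta\in\operatorname{dom}p$, we require that $p\restriction\zeta\in P_\zeta$, that $p(\zeta)$ is a $P_\zeta$-name, and that:

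- if $\zeta\in\Gamma$, then $p(\zeta)\in V_{\zeta+\omega}$ names a subset of $P(\zeta)$, which is to be $A_\zeta$;
- if $\zeta\in B$, then $p(\zeta)\in V_\zeta$ and $p\restriction\zeta$ forces it to be a partial thread.

Put $q\le p$ if $\operatorname{dom}q\supseteq\operatorname{dom}p$ and, for each $\zeta\in\operatorname{dom}p$, the condition $q\restriction\zeta$ forces that $q(\zeta)$ equals $p(\zeta)$ (if $\zeta\in\Gamma$) or end-extends $p(\zeta)$ (if $\zeta\in B$). Let $P=P_\kappa$. A $P$-name of rank below $t$ is a $P_t$-name, and its value has rank below $t$.

Our forcing $R$ consists of pairs $r=(p,\dot c)$ such that $p\in P$ and $\dot c\in V_\lambda^{M_E}$ is a $j_E(P)_\lambda$-name with
$$M_E\models\ j_E(p)\restriction\lambda\Vdash\text{“}\dot c\text{ is a partial thread.”}$$
Put $(p',\dot c')\le(p,\dot c)$ if $p'\le p$ and $j_E(p')\restriction\lambda$ forces that $\dot c'$ end-extends $\dot c$. We regard $\dot c$ as an extra coordinate, called $*$.

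For generic $H\subseteq R$, let $G$ and $G_\xi$ be the induced generics for $P$ and $P_\xi$. Write $r\restriction\xi$ for $p\restriction\xi$. If $s\le r\restriction\xi$ in $P_\xi$, then $s^\frown r$ is the extension of $r$ obtained by replacing $r\restriction\xi$ with $s$. Write $r'\le_\xi r$ if $r'\le r$ and $r'\restriction(\xi+1)=r\restriction(\xi+1)$.

### Lower bounds

A *marking* of $(p,\dot c)$ consists of:

- an injective regressive function $f$ on $B\cap\operatorname{dom}p$;
- for each $\beta\in B\cap\operatorname{dom}p$, a club $Z_\beta\subseteq\beta\setminus\operatorname{dom}p$ with $\min Z_\beta>f(\beta)$;
- a club $Z_*\subseteq\lambda\setminus j_E(\operatorname{dom}p)$ in $M_E$ with $\min Z_*>\kappa$.

Consider a decreasing sequence of marked conditions $r_i=(p_i,\dot c_i)$, of limit length $\rho\le\kappa$. To *advance* $\beta\in B\cap\operatorname{dom}p_i$ at step $i$ means to choose $t^i_\beta>\operatorname{rank}p_i(\beta)$ in all the clubs $Z_\beta$ chosen so far, and to make $p_{i+1}$ force $\max p_{i+1}(\beta)>t^i_\beta$. Advancing $*$ is defined in the same way.

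Any set of coordinates $\beta>i$, together with $*$, can be advanced simultaneously and arbitrarily far: append $t_\beta^i+1$ to each partial thread.

**Lemma 6.** *Suppose that $X=\bigcup_i\operatorname{dom}p_i$ is thin and that $*$ is advanced at every step. Suppose that for each $\beta\in X\cap B$, either $p_i(\beta)$ is eventually constant, or $\beta$ is advanced at all sufficiently late steps and $\rho<t_\beta:=\sup_i t^i_\beta<\beta$. Let $T$ be the set of these $t_\beta$, and let $t_*=\sup_i t^i_*$.*

*Then $T$ is thin and disjoint from $X$. For any thin $X'\subseteq\Gamma\setminus(X\cup T)$, the $p_i$ have a lower bound $p$ with domain $X\cup(T\cap\Gamma)\cup X'$. It keeps the eventually constant values and has arbitrarily prescribed values on $X'$. It extends to a lower bound $(p,\dot c)$ of the $r_i$, provided that*
$$t_*\notin j_E(\Gamma)\quad\text{or}\quad j_E(p)\Vdash\textstyle\bigcup_i\dot c_i\in A_{t_*}. \tag{2}$$
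*Condition (2) can always be arranged, with $X'$ above any given ordinal below $\kappa$, and with $X'=\emptyset$ if $\operatorname{cf}\rho>\omega$.*

*Proof.* Each $t_\beta$ lies in all the clubs chosen for $\beta$, so $t_\beta\notin X$. It is determined by a pair $(i,f_i(\beta))$ of smaller ordinals, so $T$ is thin by Fodor's lemma.

Define $p$ as follows. On $X\cap\Gamma$ and at constant coordinates, keep the given values. On $T\cap\Gamma$, name the full power set. At an advancing $\beta$, name $\bigcup_i p_i(\beta)\cup\{t_\beta\}$.

The union is forced to have supremum $t_\beta$, and it has a $P_{t_\beta}$-name. The ordinal $t_\beta$ is singular, and $A_{t_\beta}$ is full if $t_\beta\in\Gamma$. By induction on the coordinates, $p$ is a condition below every $p_i$.

By the closure of $M_E$, we may let $\dot c$ name $\bigcup_i\dot c_i\cup\{t_*\}$. The only remaining requirement is (2). If $t_*\in j_E(\Gamma)$, then $\operatorname{cf}\rho=\omega$, so $t_*\notin\bigcup_i j_E(\operatorname{dom}p_i)=j_E(X)$. Use Lemma 5(b) to choose $X'$ with $t_*\in j_E(T\cup X')$, and assign full power sets on $X'$. ∎

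Say that $r$ *reduces* a dense open $D\subseteq R$ *at* $\xi$ if the set of $s\in P_{\xi+1}$ with $s^\frown r\in D$ is dense below $r\restriction(\xi+1)$. This property passes to extensions of $r$.

**Lemma 7.** *Let $r\in R$.*

(a) *Let $\xi<\kappa$, and let $\iota$ be the least inaccessible above $\xi$. Given fewer than $\iota$ dense open sets, some $r'\le_\xi r$ reduces all of them at $\xi$. Hence every sequence of ordinals of length less than $\iota$ in $V[H]$ lies in $V[G_{\xi+1}]$. In particular, $R$ is $\sigma$-distributive.*

(b) *Let $\eta\le\kappa$ be ordinary or special. For $\xi<\eta$, let $\mathcal D_\xi$ be a family of at most $|\xi|^{++}$ dense open sets. There are $r'\le r$ and a club $Z\subseteq\eta$ such that, for each $\xi\in Z$, $r'$ reduces every member of $\mathcal D_\xi$ at $\xi$.*

*Proof.* (a) For a single $D$, choose conditions $r_a\le r$ in $D$ whose restrictions to $\xi+1$ form a maximal antichain below $r\restriction(\xi+1)$. There are fewer than $\iota$ of them, so the union of their domains above $\xi$ is thin. Extend them to have that common domain above $\xi$. Now mix their names along the antichain, at $*$ and at every coordinate above $\xi$. The rank bounds are preserved, since each relevant $\beta$ is inaccessible and at least $\iota$. This gives $r'$.

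For $\theta<\iota$ many sets, repeat this step. Each time, advance $*$ and all $B$-coordinates above $\xi$, beyond $\max(\xi,\theta)$. Use Lemma 6 at limits.

(b) Starting from $r_0=r$, construct marked conditions $r_i$ and a continuous increasing sequence $\xi_i<\eta$, for $i<\eta$. We maintain $\xi_i\notin\operatorname{dom}p_i$ and $r_{i'}\le_{\xi_i}r_i$ for $i'>i$.

To each $r_i$ attach a club $K_i\subseteq\eta\setminus\operatorname{dom}p_i$ whose points $\xi$ satisfy
$$\beta<\eta\text{ and }f_i(\beta)<\xi\ \Longrightarrow\ \beta<\xi.$$
For nonlimit $i$, choose $\xi_i\in\bigcap_{i'\le i}K_{i'}$. To obtain $r_{i+1}$, advance $*$ and every $B$-coordinate $\beta>\xi_i$, going beyond $\eta$ when $\beta>\eta$. Then apply (a) to $\mathcal D_{\xi_i}$.

At a limit $i\le\eta$, put $\xi_i=\sup_{i'<i}\xi_{i'}$. The union $X$ of the earlier domains omits $\xi_i$ and every earlier $\xi_{i'}$. It is thin: below $\xi_i$ the domains stabilize, at $\xi_i$ we have a club missing $X$, and above $\xi_i$ we are taking a union of at most $|\xi_i|$ thin sets.

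Coordinates below $\xi_i$ are eventually constant. Each $\beta\in X\cap B$ above $\xi_i$ has $t_\beta>\xi_i\ge i$; for $\beta<\eta$ this follows from the choice of the $K_{i'}$. So Lemma 6 gives a lower bound $r_i$ whose new coordinates lie above $\xi_i$. Take $r'=r_\eta$ and $Z=\{\xi_i:i<\eta\}$. ∎

## 4. Lifting embeddings

Fix a generic $H\subseteq R$. We shall show that $V[H]$ is the model for Theorem 1.

A *decorated embedding* is a definable elementary embedding $j:V\to M$ together with an order-preserving map $j^+:R\to j(R)$ in $V$ such that $j^+(r)\le j(r)$. The definition relativizes to $M$, and decorated embeddings compose by $(i\circ j)^+=i^+\circ j^+$.

Call $j$ *liftable* if $(j^+)^{-1}[D]$ is dense for every dense open $D\subseteq j(R)$ in $M$. In that case $j^+[H]$ generates an $M$-generic filter $H_j\supseteq j[H]$. So $j$ has a *lift* $V[H]\to M[H_j]$, definable in $V[H]$ and also denoted $j$. Compositions of liftable embeddings are liftable.

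Write $q[\beta:\tau]$ for the condition $q$ with the name $\tau$ inserted at a new coordinate $\beta$. We use two kinds of decorated embedding.

- An *ordinary step* is $j_F$, where $F\in\mathcal E$ has ordinary critical point, with $j_F^+=j_F\restriction R$. It is a *measure step* if $j_F$ is an ultrapower embedding.
- The two *big steps* are $b_n=j^{M_E}_{\mu_n}\circ j_E$ for $n=0,1$, with $b_n^+(p,\dot c)=b_n(p,\dot c)[\lambda:\dot c]$.

The last expression is a condition, because $\lambda\in b_n(B)\setminus b_n(\operatorname{dom}p)$ and $b_n(p)\restriction\lambda=j_E(p)\restriction\lambda$.

**Lemma 8.** *Ordinary steps and big steps are liftable.*

*Proof.* Let $F\in\mathcal E$ have critical point $\eta\notin B$, and let $D=j_F(f)(\eta,e)$ be dense open in $j_F(R)$. Apply Lemma 7(b) to the dense open sets among the $f(\xi,i)$ with $i<|\xi|^{++}$. Since $\eta\in j_F(Z)$ for every club $Z\subseteq\eta$,
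$$\{r: j_F(r)\text{ reduces }D\text{ at }\eta\}\text{ is dense open.} \tag{3}$$

If $\eta$ is ordinary, then $j_F(P)_{\eta+1}=P_\eta$. Given $r$ as in (3), choose $s\le r\restriction\eta$ with $s^\frown j_F(r)\in D$. Then $j_F(s^\frown r)\in D$.

Now let $D$ be dense open in $b_n(R)$. By (3) in $M_E$ and the liftability of $j_E$, there are densely many $r=(p,\dot c)$ such that $b_n(r)$ reduces $D$ at $\lambda$. Fix one. Consider those $q\le j_E(r)$ for which there is $\dot c'$ such that $q\restriction\lambda$ forces $\dot c'$ to end-extend $\dot c$, and
$$\big((q\restriction\lambda)[\lambda:\dot c']\big)^\frown b_n(r)\in D.$$
They form a set in $M_E$ that is dense open below $j_E(r)$. Choose an extension of $r$ whose $j_E$-image is such a $q$. Let $p'$ be its first component and $\dot c'$ the witness. Then $(p',\dot c')\le r$ and $b_n^+(p',\dot c')\in D$. ∎

Let $C$ be the union of the values under $H_{j_E}$ of the names $\dot c$ with $(p,\dot c)\in H$. This is a club in $\lambda$. It is the club at coordinate $\lambda$ of both $H_{b_0}$ and $H_{b_1}$. By Lemma 5(a) and density,
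$$\text{for every }e<\nu\text{ there is }z\in\Pi\text{ with }\min(C\setminus\zeta_z)=\zeta_z+e+1. \tag{4}$$

**Lemma 9.** *The lift of $b_n$ is the ultrapower embedding of $U_n=\{X\subseteq\kappa:\lambda\in b_n(X)\}$, and $a_{U_n}=\lambda$. Also $U_0\ne U_1$.*

*Proof.* The hull of $b_n[V[H]]\cup\{\lambda\}$ contains $C$, the ordinal $\kappa=\sup(b_n(S)\cap\lambda)$, and every $\zeta_z=b_n(z\circ h)(\kappa)$. By (4) it contains every $e<\nu$. By (K1) it contains every name, so it is the whole model. Finally, $U_n$ concentrates on $\{\beta:o(\beta)=n\}$. ∎

## 5. Rigidity of threads

Let $j:V\to M$ be a finite composition of ordinary and big steps, with $M$ closed under $\omega$-sequences. Note that $j^+(r)$ differs from $j(r)$ only by the insertion of finitely many coordinates in $j(B)$.

Let $\lambda'$ be special in $M$. A *thread at $\lambda'$* is a club $C'\subseteq\lambda'$ in $V[H]$ such that:

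- every proper initial segment of $C'$ is the value under $H_j$ of a $j(P)$-name in $V_{\lambda'}^M$;
- $C'\cap\gamma\in j(A)_\gamma$ for every limit point $\gamma\in j(\Gamma)$ of $C'$.

Fix a wellorder of $V_\kappa$ that refines rank. "Least name" refers to this order or its images. For $z\in\Pi$, put $\zeta'_z=j(z)(\lambda')$. Let $x_z\in M_E$ be the least name for $C\cap\zeta_z$, and let $x'_z\in M$ be the least name for $C'\cap\zeta'_z$.

**Lemma 10.** *If $C'$ is a thread at $\lambda'$, then:*

(a) *the ordinals $\zeta'_z$ are cofinal in $\lambda'$;*

(b) *for all $z\in\Pi$ and $Y\in V$, $\ (\lambda,x_z)\in j_E(Y)\iff(\lambda',x'_z)\in j(Y)$.*

*Proof.* Suppose not. Choose $r_0=(p_0,\dot c_0)\in H$ forcing that $\dot C'$ is a thread at $\lambda'$. We first define a *test* $\dot A^*_\xi$ for each $\xi\in\Gamma$. It is a $P_\xi$-name for a subset of $P(\xi)$.

If (a) fails, let $\dot A^*_\xi$ name the full power set.

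Otherwise, fix $z$ and $Y$ with $(\lambda,x)\in j_E(Y)$ and $(\lambda',x')\notin j(Y)$, where $x=x_z$ and $x'=x'_z$. Strengthen $r_0$ within $H$ so that:

- $r_0$ forces that $x'$ is the least name for $\dot C'\cap\zeta'_z$;
- $j_E(p_0)$ forces that $\max\dot c_0>\zeta_z$ and that $x$ is the least name for $\dot c_0\cap\zeta_z$.

Let $\dot A^*_\xi$ name the set of $d\subseteq\xi$ such that $d\cap z(h(\xi))$ has a name in $V_\xi$, and its least name $\tau$ satisfies $(h(\xi),\tau)\in Y$.

In either case, take a countable elementary submodel $\sigma$ of a sufficiently correct rank initial segment of $V$. Let it contain these objects and the parameters defining $j$. Build a decreasing sequence of marked conditions $r_n=(p_n,\dot c_n)$ that meets every dense open subset of $R$ in $\sigma$. At each step advance $*$ and all $B$-coordinates, making all choices in $\sigma$. Let $X,T,t_*$ be as in Lemma 6, and put
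$$\gamma=\sup(\sigma\cap\lambda)=t_*,\qquad\gamma'=\sup(\sigma\cap\lambda').$$

**Claim.** *$\gamma'\in j(\Gamma)\setminus j(X\cup T)$, and $\gamma\in j_E(\Gamma)\setminus j_E(X\cup T)$.*

We prove the first assertion; the second has the same proof. The ordinal $\gamma'$ has cofinality $\omega$ in $M$ and lies in every club of $\lambda'$ belonging to $\sigma$. Hence $\gamma'\in j(\Gamma)$. For the same reason $\gamma'\notin j(\operatorname{dom}p_n)$ for every $n$, so $\gamma'\notin j(X)$.

An element of $j(T)$ has the form $t=\sup_{m\ge n}j(t^m)_\beta$, where $\beta\in j(B\cap\operatorname{dom}p_n)$. It satisfies $j(f_n)(\beta)<t<\beta$. Since $\lambda'\notin j(B)$, there are three cases.

- If $\beta\le\gamma'$, then $t<\gamma'$.
- Suppose $\gamma'<\beta<\lambda'$. The ordinal $\gamma'$ is closed under the inverse of $j(f_n)\restriction\lambda'$. So $t>j(f_n)(\beta)\ge\gamma'$.
- Suppose $\beta>\lambda'$. It is dense open in $j(R)$ to force the partial threads at all coordinates of $j(B\cap\operatorname{dom}p_n)$ above $\lambda'$ to extend beyond $\lambda'$. By liftability, some $j^+(r_m)$ with $m\ge n$ does so. Thus $t>\operatorname{rank}j(p_m)(\beta)>\lambda'$.

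This proves the claim.

There is a thin $X_0$ with $\gamma'\in j(X_0)$. Indeed, by liftability, some $j^+(r)$ has $\gamma'$ in its domain, and $\gamma'\notin j(B)$.

Let $z^*$ be the pointwise supremum of $\Pi\cap\sigma$. By Lemma 5(a), $\zeta_{z^*}=\gamma$. The set $X_1=\{\xi:\xi=z^*(h(\xi))\}$ is thin, since it omits the limit points of $S$ and meets each fibre of $h$ at most once.

Apply Lemma 6 with $X'=((X_0\cup X_1)\cap\Gamma)\setminus(X\cup T)$. Assign the test $\dot A^*_\xi$ at each $\xi\in X'\cap X_1$, and assign the empty set on the rest of $X'$. Call the resulting condition $p$.

By the claim, $j_E(p)$ assigns the test at $\gamma$. By the choice of $r_0$, it forces $\bigcup_n\dot c_n$ to pass this test. So (2) holds, and we obtain a lower bound $r^*\in R$.

For each $\xi\in\sigma\cap\lambda'$, some $r_n$ decides $\min(\dot C'\setminus\xi)$, and the value lies in $\sigma$. So $r^*$ forces that $\gamma'$ is a limit point of $\dot C'$. By the claim, $j(p)$ assigns at $\gamma'$ either the empty set or the test.

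If (a) fails, then $\sigma$ contains a bound below $\lambda'$ for all the $\zeta'_z$. So $\gamma'\ne\zeta'_{z^*}$, and the assigned set is empty. Otherwise, $r_0$ forces that $\dot C'\cap\gamma'$ fails the test. In both cases $r^*$ forces $\dot C'\cap\gamma'\notin j(A)_{\gamma'}$, a contradiction. ∎

## 6. The measures of $V[H]$

**Proposition 11.** *The ultrapower embedding of every measure in $V[H]$ is the lift of a finite composition of measure steps and big steps.*

*Proof.* Let $j^*:V[H]\to M_n[H^*]$ be such an embedding, where $H^*=j^*(H)$. By (K4), $j^*\restriction V=j_{0n}$ is an iteration by extenders $F_m\in M_m$ with critical points $\alpha_0<\dots<\alpha_{n-1}$. By $\sigma$-distributivity, $M_n$ is closed under $\omega$-sequences. Hence so is every $M_m$.

We prove the following by induction on $m$:

> $j_{0m}$ is a composition of ordinary and big steps, and $j_{mn}(j_{0m}^+(r))\in H^*$ for every $r\in H$.

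Assume this for some $m<n$, and write $j=j_{0m}$. Then $j_{mn}$ lifts to an embedding $M_m[H_j]\to M_n[H^*]$ with critical point $\alpha_m$.

If $\alpha_m$ is ordinary in $M_m$, append the ordinary step $F_m$, and the assertion for $m+1$ follows.

We cannot have $\alpha_m\in j(B)$. Otherwise $\alpha_m$ would belong to $j_{mn}(C_{\alpha_m})$, although it is inaccessible in $M_n$.

So suppose $\lambda'=\alpha_m$ is special in $M_m$. Then $\lambda'\in j_{0n}(B)$, and the club $C'$ at coordinate $\lambda'$ of $H^*$ is a thread at $\lambda'$ for $j$. By Lemma 10(b), each $z\in\Pi$ gives an elementary map
$$k_z:N_z=\{j_E(f)(\lambda,x_z):f\in V\}\to M_m,\qquad k_z(j_E(f)(\lambda,x_z))=j(f)(\lambda',x'_z).$$
Put $\alpha'=k_z(\kappa)=\sup(j(S)\cap\lambda')$.

*Step 1: $m>0$ and $\alpha'=\alpha_{m-1}=j_{0,m-1}(\kappa)$.*

By elementarity of $k_z$, $\alpha'\in j(Z)$ for every club $Z\subseteq\kappa$ in $V$. Let $l\le m$ be the number of critical points below $\alpha'$.

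Suppose $\alpha'<j_{0l}(\kappa)$. By (K1), $\alpha'=j_{0l}(f)(a)$ for some $f:\kappa^{<\omega}\to\kappa$ and some finite sequence $a$ of ordinals below $\alpha'$. Let $Z$ be the club of closure points of $f$. Then $j(Z)\cap\alpha'=j_{0l}(Z)\cap\alpha'$ is bounded in $\alpha'$. This contradicts $\alpha'\in j(\operatorname{Lim}Z)$.

Hence $l<m$ and $j_{0l}(\kappa)\le\alpha'\le\alpha_l\le j_{0l}(\kappa)$.

Suppose $l+1<m$. Then $\alpha'<\alpha_{l+1}<\lambda'$, so $\alpha_{l+1}$ is not ordinary in $M_{l+1}$. It is therefore special, and equals $j_{0,l+1}(h)(\alpha')$. It follows that
$$\zeta'_z=j_{l+1,m}\big(j_{0,l+1}(z\circ h)(\alpha')\big)<\alpha_{l+1}$$
for all $z$, contradicting Lemma 10(a). So $l=m-1$. Write $i=j_{0l}$.

*Step 2: $F_l=i(E)$, and $x'_z=i(x_z)$ for every $z$.*

For $X\subseteq\kappa$ in $V$, we have $X=j_E(X)\cap\kappa\in N_z$ and $k_z(X)=j(X)\cap\alpha'=i(X)$. So $k_z$ agrees with $i$ on $H(\kappa^+)$.

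By (K1), $i$ is continuous at ordinals of cofinality $\kappa^+$. Thus $k_z(\kappa^+)=i(\kappa^+)=\sup i[\kappa^+]$, and $k_z$ agrees with $i$ on the subsets of $\kappa^+$ in $N_z$. Every $e\in N_z\cap\nu$ is coded by such a subset. Therefore
$$i(e)=k_z(e)<k_z(\nu)=\nu_{F_l}\qquad(e\in N_z\cap\nu).$$

Every $e<\nu$ belongs to some $N_z$. To see this, take $z_0$ for $e$ as in (4), and take $z$ with $\zeta_z>\zeta_{z_0}+e+1$. For some $r\in H$, the condition $j_E(r)$ forces $\min(x_z\setminus\zeta_{z_0})=\zeta_{z_0}+e+1$. This defines $e$ from parameters in $N_z$.

Consequently $\nu_{F_l}\ge\sup i[\nu]=i(\nu)$, and (K3) gives $F_l=i(E)$. In particular, $j=i\circ j_E$ and $\lambda'=i(\lambda)$. Write $x_z=j_E(f)(\kappa,e)$, where by elementarity we may take $e\in N_z\cap\nu$. Then $x'_z=j(f)(i(\kappa),i(e))=i(x_z)$.

*Step 3: completing the induction.*

Regroup $F_l,F_m$ as one big step of $M_l$. For $r=(p,\dot c)\in H$,
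$$j_{m+1,n}(j^+_{0,m+1}(r))=j_{mn}(j^+(r))[\lambda':i(\dot c)].$$
This condition belongs to $H^*$ as soon as $i(\dot c)^{H_j}$ is an initial segment of $C'$. For suitable $z$ and $r'\in H$, the condition $j_E(r')$ forces that $\dot c$ is an initial segment of $x_z$. Applying $i$, the condition $j(r')\in H_j$ forces that $i(\dot c)$ is an initial segment of $x'_z$. This completes the induction.

Taking $m=n$, we see that $j^*$ is the lift of a composition of ordinary and big steps. It remains to show that its ordinary steps are measure steps. We use a general fact:

> (†) If $k$ is definable over the target of $j$, and $k\circ j$ is an ultrapower embedding, then so are $j$ and $k$.

For $k$ this is immediate. Let $a$ generate $k\circ j$, and let $Z$ be the ultrafilter derived from $k$ using $a$. It belongs to the target of $j$. If $k(x)=k(j(f))(a)$, then $x$ is the $Z$-almost-everywhere value of $j(f)$. So $Z$ generates $j$, proving (†).

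By (†), the lift of each ordinary step $j_F$ in our composition is an ultrapower embedding. By (K1), it is generated by one pair $(\alpha,e)$. For each $x\in M_F$, some condition $j_F(r)$ forces an equation $\check x=j_F(\dot f)(\alpha,e)$. So $(\alpha,e)$ also generates the unlifted embedding $j_F$. ∎

## 7. UA fails

**Proposition 12.** *In $V[H]$, the measures $U_0$ and $U_1$ are $<_k$-incomparable. Hence UA fails.*

*Proof.* No extender used in Proposition 11 has its critical point in the image of $B$. Thus every ultrapower embedding of $V[H]$ is continuous at every $\beta\in B$. Equivalently, every measure on such a $\beta$ concentrates on a bounded set.

Suppose $Z$ witnesses $U_{1-n}<_kU_n$. Write $j=b_n$ and $M^*=M[H_j]=M_{U_n}$. Since $\lambda\in j(B)$, the measure $Z$ concentrates below some $\zeta_z$.

The set $X=\{\beta<\kappa:z(h(\beta))<\beta\}$ belongs to $U_{1-n}$, while $j(X)$ is disjoint from $[\kappa,\zeta_z]$. Hence $\kappa\in Z$. It follows that $U_{1-n}=Z\cap P(\kappa)\in M^*$. Computing the ultrapower of $\kappa$ by this measure, $M^*$ sees that $|\lambda|\le2^\kappa$.

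Let $\iota<\lambda$ be the least inaccessible of $M$ above $\kappa$. By Lemma 7(a) in $M$, every sequence of ordinals of length less than $\iota$ in $M^*$ lies in $M[G]$. There $\iota$ is still inaccessible. So
$$M^*\models\text{“}\iota\text{ is a cardinal greater than }2^\kappa\text{.”} \tag{5}$$
This is a contradiction. Since UA implies that $<_k$ is linear [3], UA fails. ∎

## 8. Ultrafilter Determinacy holds

We need one more kind of decorated embedding, which need not be liftable. A *virtual step* is specified by a normal measure $\mu\in\mathcal E$ whose critical point $\beta$ is not ordinary, and an ordinal $\zeta\in B$ with $\zeta\le\beta$. Its embedding is $j_\mu$, and
$$j_\mu^+(p,\dot c)=j_\mu(p,\dot c)[\beta:p(\zeta)].$$
Nothing is inserted if $\zeta\notin\operatorname{dom}p$. This defines an order-preserving map into $j_\mu(R)$, since $\beta\in j_\mu(B)\setminus j_\mu(\operatorname{dom}p)$ and $j_\mu(p)\restriction\beta=p\restriction\beta$.

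In this section a *step* is a measure step, a big step, a virtual step, or an identity. Write $M_s$ for the target of a step $s$.

**Lemma 13.** *Let $s,t$ be steps that are not both virtual. There are steps $t'$ of $M_s$ and $s'$ of $M_t$ such that $t'\circ s=s'\circ t$ as decorated embeddings. If $s=t$, then $s',t'$ are identities. If $s,t$ are distinct big steps, then $s',t'$ are virtual. Otherwise $s'$ has the same kind as $s$, and $t'$ has the same kind as $t$.*

*Proof.* The cases where $s=t$ or one step is an identity are trivial.

Suppose the steps are not both big. By (K2) and (K3), we may name them so that $s$ is not big, its critical point is at most that of $t$, and its extender belongs to $t(\mathcal E)$. Let $s'$ be the step of $M_t$ with the same parameters as $s$. Since $M_t$ is closed under $\operatorname{crit}(s)$-sequences, the embedding $s'$ is $s\restriction M_t$.

Put $t'=s(t)$. By elementarity, the embeddings commute and $t'^+(s(r))=s(t^+(r))$. This settles the case where $s$ is a measure step. If $s$ is virtual, its critical point $\beta$ is strictly below that of $t$. Both decorated composites then send $r=(p,\dot c)$ to $s(t^+(r))[\beta:p(\zeta)]$.

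Finally, suppose $s=b_0$ and $t=b_1$. Let $t'$ be the virtual step $(j_{\mu_0}(\mu_1),\lambda)$ of $M_s$, and let $s'$ be the virtual step $(\mu_0,\lambda)$ of $M_t$. As in the previous case, applied in $M_E$, the two composite embeddings are equal to one embedding $k$. Since $j_{\mu_0}(\dot c)=\dot c$, both decorated composites send $r=(p,\dot c)$ to
$$k(r)[\lambda:\dot c][j_{\mu_0}(\lambda):\dot c].\qquad∎$$

**Lemma 14.** *Let $j_0:V\to M_0$ and $j_1:V\to M_1$ be finite compositions of measure steps and big steps. There are decorated embeddings $i_0$ of $M_0$ and $i_1$ of $M_1$ such that $i_0\circ j_0=i_1\circ j_1$ as decorated embeddings.*

*Proof.* Fill in a rectangular grid using Lemma 13. Square $(m,n)$ receives the current descendants of step $m$ of $j_0$ and step $n$ of $j_1$. We must check that these are never both virtual.

If they were, there would be squares $(m,n')$ and $(m',n)$, with $n'<n$ and $m'<m$, each receiving two big steps. A big step descends only from big steps. So square $(m',n')$ would receive two big steps and also output big steps, contrary to Lemma 13. ∎

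*Proof of Theorem 1.* By Proposition 12, it remains to show that $<_f$ is linear in $V[H]$.

Let $D_0,D_1$ be measures on $\delta$. By Proposition 11, their ultrapower embeddings are the lifts of compositions $j_0,j_1$ as in Lemma 14. Take $i_0,i_1$ from that lemma. Put $a_n=a_{D_n}$, $\xi_n=i_n(a_n)$, and $k=i_0\circ j_0=i_1\circ j_1$.

If $X=\dot X^H\in D_n$, then for some $r\in H$, the condition $j_n^+(r)$ forces $a_n\in j_n(\dot X)$. Since $k^+(r)\le i_n(j_n^+(r))$,
$$k^+(r)\Vdash\xi_n\in k(\dot X). \tag{6}$$
The conditions in $k^+[H]$ are pairwise compatible. So $\xi_0=\xi_1$ implies $D_0=D_1$.

By symmetry, assume $\xi_0<\xi_1$. In $M_1[H_{j_1}]$, let $Z$ consist of those $Y\subseteq a_1$ that have a name $\dot Y\in M_1$ such that
$$i_1^+(q)\Vdash\xi_0\in i_1(\dot Y)\quad\text{for some }q\in H_{j_1}.$$
This definition is internal, because $i_1$ and $i_1^+$ are definable in $M_1$. The displayed condition does not depend on the choice of name, because $i_1^+$ preserves order and $i_1^+(q)\le i_1(q)$.

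It follows that $Z$ is a proper filter on $a_1$; it contains $a_1$ because $\xi_0<\xi_1$. By $\sigma$-distributivity, every countable subset of $H_{j_1}$ has a lower bound in $H_{j_1}$. So $Z$ is countably complete.

By (6), taking $q=j_1^+(r)$, we have $j_1(X)\cap a_1\in Z$ for every $X\in D_0$. Since $D_0$ is an ultrafilter and $Z$ is proper, (1) follows. Hence $D_0<_fD_1$. ∎

## 9. Proofs of Theorems 2 and 3

*Proof of Theorem 2.* Work in any model of the hypotheses. For normal measures on the same cardinal, $U<_LW$ implies $U\in M_W$. So the Mitchell order is linear. By the commuting squares of Section 8, without decorations, any two finite iterations of normal measures have a comparison. It therefore suffices to show that every $j_W$ is such an iteration.

Let $W$ be a nonprincipal measure on $\delta$. Let $\kappa$ be the critical point of $j_W$, let $U$ be its derived normal measure, and let $k:M_U\to M_W$ be the factor map. Then $k$ is the ultrapower of $M_U$ by
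$$W'=\{Y\in P(j_U(\delta))\cap M_U:a_W\in k(Y)\}.$$

We claim that $W'\in M_U$. Order $\kappa\times(\delta+1)$ lexicographically. Let $D$ be derived from $j_W$ using $(\kappa,a_W)$, and let $D'$ be derived from $j_U$ using $(\kappa,j_U(\delta))$. These measures are distinct.

If $D'<_fD$, then (1), applied to the sets $A\times\{\delta\}$, gives $U\in M_W$. This would make $\kappa$ $\mu$-measurable.

So $D<_fD'$, witnessed by a filter $Z\in M_U$. The row $\{\kappa\}\times j_U(\delta)$ is $Z$-positive. Otherwise (1), applied to the sets $A\times(\delta+1)$, would give $U\in M_U$. The restriction of $Z$ to this row is a proper filter in $M_U$. It includes $W'$, since every member of $W'$ is the $\kappa$-th section of $j_U(X)$ for some $X\in D$. So it equals $W'$, proving the claim.

Next we show that $W'<_fj_U(W)$ in $M_U$. The reverse inequality would give $W<_LW$, by applying (1) to the sets $j_U(X)$. Equality would make $j_U\restriction M_W$ an elementary self-embedding of $M_W$ fixing $a_W$ and every element of $j_W[V]$. It would then be the identity, but it moves $\kappa$.

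Repeat the argument with $W'$ in $M_U$, and continue. If we never reached a principal measure, the Lipschitz ranks, which exist by [1], would give a descending sequence of ordinals in the direct limit. But linear iterations of measures have wellfounded direct limits. So the process is finite. ∎

A measure $D$ on $\delta$ is *irreducible* if $j_D$ is not a composition of two nontrivial internal ultrapower embeddings. It is *Dodd sound* if the map $X\mapsto j_D(X)\cap a_D$ on $P(\delta)$ belongs to $M_D$.

*Proof of Theorem 3.* Repeat the construction with $S=\{\alpha:o(\alpha)\ge1\}$. Each special cardinal now carries one measure in $\mathcal E$, so $b_0$ is the only big step. The other arguments of Sections 3–6, and the proof of (5), are unchanged. No virtual steps occur in Lemma 14, so the entire grid lifts. Hence UA holds in $V[H]$.

Suppose $U_0$ is not irreducible. Applying Proposition 11 to each factor, $j_{U_0}$ is the lift of a composition of at least two nontrivial steps. One of them is big, since $b_0$ is not an ultrapower embedding of $V$, by (†) and (K3). The squares of Lemma 13 move the first big step to the front. The remaining steps then lift to a nontrivial definable elementary embedding of $M_{U_0}$ into itself, contradicting Kunen's theorem.

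Finally, suppose $D$ is a Dodd sound measure isomorphic to $U_0$. The embedding $j_D$ factors through the lift of $j_E$, with a factor map of critical point $\lambda$. Since $a_D$ generates $M_D$, we have $a_D\ge\lambda$. Dodd soundness therefore lets $M_D$ compute every value $j_D(f)(\kappa,e)$ below $\lambda$, for $f:\kappa\times\kappa\to\kappa$ and $e<\nu$. By (K1), these values exhaust $\lambda$. So $M_D$ satisfies $|\lambda|\le2^\kappa\cdot|\nu|$. Since $\nu<\iota<\lambda$, this contradicts (5). ∎

## References

1. G. Fernandes and M. Duzi, *Well-foundedness of the strict Lipschitz order on countably complete filters*, arXiv:2611.34850.
2. S.-D. Friedman and M. Magidor, *The number of normal measures*, J. Symbolic Logic 74 (2009).
3. G. Goldberg, *The seed order*, arXiv:1810.04284. See also *The Ketonen order*, J. Symbolic Logic 85 (2020), 585–604.
4. G. Goldberg, *The Ultrapower Axiom*, De Gruyter, 2022.
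5. G. Goldberg, *Measurable cardinals and choiceless axioms*, arXiv:2106.05916.
6. G. Goldberg, *The Ultrapower Axiom from determinacy*, preprint, 2025.
7. G. Goldberg and G. Sargsyan, *Measures in Nairian models, I*, arXiv:2610.19088.
8. R. Jensen and J. Steel, *K without the measurable*, J. Symbolic Logic 78 (2013).
9. E. Kaplan, *A note on the Ketonen order and Lipschitz reducibility between ultrafilters*, Ann. Pure Appl. Logic 177 (2026), 103805.
10. E. Kaplan, *Preserving abstract comparison principles by forcing over canonical inner models*, arXiv:2609.06803.
11. R. Schindler, *Iterates of the core model*, J. Symbolic Logic 71 (2006).
12. J. Steel, *An outline of inner model theory*, in Handbook of Set Theory, Springer, 2010.
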